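\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hE}{\mathbb{E}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Linear Conditional Mean-field SDEs of Kyle-Back Type:\\
A Short Proof of Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the well-posedness theorem of Ma, Sun
and Zhou for the linear conditional mean-field stochastic differential
equations (CMFSDEs) behind the Kyle-Back model with dynamic information. The
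proof rests on one deterministic translation of the signal, which leaves the
observation, and hence every feedback term, unchanged. The likelihood ratio of
this translation is an exponential of the filtering error, and this identifies
the filter at once. No result of filtering theory is used. The same argument
gives uniqueness in law among all weak solutions, which the original theorem
left open.
\end{abstract}

\noindent{\bf Keywords.} Conditional mean-field SDEs, Kyle-Back model,
reference measure, Cameron-Martin translation, uniqueness in law.

\medskip
\noindent{\it AMS Mathematics subject classification:} 60H10, 60G35; 93E11,
91G80.

\section{Introduction}

In the insider trading model of Kyle \cite{K85} and Back \cite{B92}, the price
of an asset is the conditional expectation of its value given the order flow.
Ma, Sun and Zhou \cite{MSZ} allowed this price to act back on both the value
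and the order flow. They were led to the linear {\it conditional mean-field
SDE} (CMFSDE)
\begin{equation}\label{cmf}
\left\{
\begin{aligned}
dX_t&=\{f_tX_t+g_t\hE[X_t|\cF^Y_t]+h_t\}\,dt+dB^1_t, &\quad X_0&\sim N(v_0,s_0),\\
dY_t&=\{H_tX_t+G_t\hE[X_t|\cF^Y_t]\}\,dt+dB^2_t, & Y_0&=0,
\end{aligned}\right.
\end{equation}
in which $h$ may depend on the whole past of $Y$. Their main theorem
\cite[Theorem 3.6]{MSZ} gives a weak solution, the equations of its filter, and
pathwise uniqueness among solutions equivalent to a reference measure $\hQ^0$.
Their analysis of optimal trading, which we do not revisit, is built on it.

Related equations have been studied in \cite{BLM17,BLM21,DLY}, and the market
model is taken further in \cite{MT}. The general well-posedness theory of
\cite{BLM21} requires bounded coefficients, so it does not cover \eqref{cmf}.
The proof in \cite{MSZ} starts from the Kalman-Bucy theorem \cite{KB} for an
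auxiliary system, and transfers it to \eqref{cmf} by the Kallianpur-Striebel
formula and a comparison of two filtrations. It also needs two truncations to
show that a density is a martingale, and a martingale representation to
identify that density. One could instead appeal to the conditionally Gaussian
filter of Liptser and Shiryaev \cite[Chapters 11--12]{LS} (see also
\cite{HP}). That only relocates the work, since this filter is obtained from
a conditional Gaussianity theorem and the general equations of nonlinear
filtering. Kurisaki \cite{Kur} recently derived the linear filter directly
from the Kallianpur-Striebel formula, for systems without feedback.

Our purpose is to prove the theorem without any of these results. The
difficulty in \eqref{cmf} is that the feedback terms are unknown or irregular
functionals of $Y$. We avoid it by never moving $Y$. Under the reference
measure we translate $(X_0,B^1)$ so that $X$ is shifted by a deterministic
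function $u$. The probability of an event observed through $Y$ can be computed
before or after this change of variables. For the right $u$, the equality of
the two answers says that the filtering error is Gaussian and independent of
the observations (Lemma~\ref{key}). Existence and uniqueness then follow from
one Girsanov transformation each.

Several ingredients are borrowed. The reference measure and the decoupled
system of \S\ref{exist} are those of \cite{MSZ}. So is the splitting of $X$ in
\S\ref{uniq}, a standard device in partially observed control \cite{Bens}. The
linearization of the Riccati equation is classical \cite{KB}. Deterministic
perturbations of the signal were used by Bobrovsky and Zakai \cite{BZ} to bound
the filtering error from below, and the change of variables is of the kind
underlying Bismut's integration by parts \cite{Bis}. The conclusion of
Lemma~\ref{key} is a form of the conditionally Gaussian filter and is not
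claimed as new. Our contribution is its direct proof, which we have not seen
elsewhere, and the resulting treatment of \eqref{cmf}.

The paper is organized as follows. Section 2 fixes the definitions and recalls
Girsanov's theorem. Section 3 states the theorem and proves the translation
lemma, and section 4 proves the theorem. Section 5 records the formulas for
general volatilities and for the Kyle-Back model.

\section{Problem Formulation}

Fix $T>0$, $v_0\in\hR$ and $s_0\ge0$, and let $\mu=N(v_0,s_0)$ be the normal
law with mean $v_0$ and variance $s_0$. All filtrations are augmented in the
usual way, and $\hF^Y=\{\cF^Y_t\}$ is the one generated by $Y$. As in
\cite[\S3.1]{MSZ}, the volatilities are normalized to $1$; section 5 removes
this normalization.

A {\it reference set-up} is a filtered probability space
$(\Omega,\cF,\hF,\hQ)$ carrying a two-dimensional $\hF$-Brownian motion
$(B^1,Y)$ and an $\cF_0$-measurable random variable $v\sim\mu$. On every
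reference set-up $v$, $B^1$ and $Y$ are independent, and the triple
$(v,B^1,Y)$ has the same law, which we call $\nu$. We fix one such set-up
$(\Omega^0,\cF^0,\hF^0,\hQ^0)$. This is the reference space of \cite{MSZ},
with the initial value adjoined by a product as in \cite[\S4]{MSZ}.

\begin{assum}\label{ass}
The functions $f,g,H,G$ are deterministic and continuous on $[0,T]$, and
$h_t=h(t,Y)$ for a bounded, progressively measurable functional $h$ on
$[0,T]\times C([0,T])$.
\end{assum}

The bounded, continuous, $\hF^Y$-adapted processes $h$ allowed in
\cite[Theorem 3.6]{MSZ} are all of this form.

\begin{defn}\label{weak}
A {\it weak solution} of \eqref{cmf} consists of a filtered probability space
$(\Omega,\cF,\hF,\hP)$, an $\hF$-Brownian motion $(B^1,B^2)$, and continuous
$\hF$-adapted processes $X,Y$ that satisfy \eqref{cmf}, with $X_0\sim\mu$. It
is understood that each $X_t$ is integrable, and that
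$P_t=\hE^\hP[X_t|\cF^Y_t]$ is taken in an $\hF^Y$-progressive version for which
the integrals in \eqref{cmf} exist.

It is a {\it $\hQ^0$-weak solution} if $(X,Y,B^1,B^2)$ has a copy with the same
law on $(\Omega^0,\cF^0)$, under a probability measure equivalent to $\hQ^0$.
Such a solution is identified with its copy.
\end{defn}

\begin{defn}\label{pathwise}
{\it $\hQ^0$-pathwise uniqueness} holds if any two $\hQ^0$-weak solutions
$(\hP^i;X^i,Y^i,B^{1,i},B^{2,i})$, $i=1,2$, whose triples
$(X^i_0,B^{1,i},Y^i)$ agree $\hQ^0$-a.s., satisfy
$(X^1,B^{2,1})=(X^2,B^{2,2})$, $\hQ^0$-a.s., and $\hP^1=\hP^2$.
\end{defn}

As in \cite[\S4.2]{MSZ}, the measures $\hP^i$ are compared on the
$\sigma$-field generated by the solution. This is all of $\cF^0$ when
$(X_0,B^1,Y)$ are the coordinates of the canonical space. The equation places
no constraint on any additional independent randomness.

We end this section with the one tool that we need. Call a progressively
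measurable process $\xi$ {\it sub-Gaussian} if
\[
\sup_{t\le T}\hE\big[e^{\delta\xi_t^2}\big]<\infty\qquad\text{for some }\delta>0.
\]
Bounded processes and continuous Gaussian processes are sub-Gaussian. By
Jensen's inequality for $x\mapsto e^{\delta x^2}$, the class is stable under
sums, multiplication by bounded functions of $t$, integration in time, and
conditioning $\xi_t\mapsto\hE[\xi_t|\cF^Y_t]$.

\begin{lem}[Novikov, Girsanov]\label{gir}
Let $(W^1,W^2)$ be an $\hF$-Brownian motion and let $\xi$ be sub-Gaussian. Then
$Z_t=\exp\{\int_0^t\xi_s\,dW^2_s-\frac12\int_0^t\xi_s^2\,ds\}$ is a martingale.
The probability measure with density $Z_T$ agrees with the original one on
$\cF_0$, and makes $(W^1,W^2-\int_0^\cdot\xi_s\,ds)$ an $\hF$-Brownian motion.
\end{lem}

\begin{proof}
On an interval $I$ of length at most $2\delta$, Jensen's inequality gives
$\hE\exp\{\frac12\int_I\xi_s^2ds\}\le\sup_t\hE[e^{\delta\xi_t^2}]<\infty$.
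Novikov's condition on each interval of a finite partition implies that $Z$ is
a martingale \cite[Corollary 3.5.14]{KS}. The rest is Girsanov's theorem
\cite[Theorem 3.5.1]{KS}.
\end{proof}

\section{The Linear Conditional Mean-field SDEs}

\subsection{The Main Result}

\begin{thm}\label{main}
Let Assumption~\ref{ass} hold.

{\rm(i)} The CMFSDE \eqref{cmf} has a weak solution. It can be constructed on
the reference space, with $(X_0,B^1,Y)$ equal to the reference triple and
$\hP\sim\hQ^0$.

{\rm(ii)} In every weak solution, $P_t=\hE^\hP[X_t|\cF^Y_t]$ has a continuous
version, which satisfies
\begin{equation}\label{filter}
dP_t=[(f_t+g_t)P_t+h_t]\,dt+S_tH_t\{dY_t-(H_t+G_t)P_t\,dt\},\qquad P_0=v_0,
\end{equation}
where $S$ is the solution of the Riccati equation
\begin{equation}\label{ric}
S_t'=1+2f_tS_t-H_t^2S_t^2,\qquad S_0=s_0.
\end{equation}
The error $X_t-P_t$ has law $N(0,S_t)$ and is independent of $\cF^Y_t$.

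{\rm(iii)} All weak solutions have the same law. Each of them is a
$\hQ^0$-weak solution, and $\hQ^0$-pathwise uniqueness holds.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.6]{MSZ}. The expression ``$S_t={\rm Var}(P_t)$''
there stands for the error variance $\hE[(X_t-P_t)^2]$, as defined in
\cite[\S2]{MSZ}. Part (iii) goes further: uniqueness in law among all weak
solutions is left open in \cite[\S3.1]{MSZ}, and for bounded $h$ the two notions
of solution distinguished there turn out to coincide.
\end{rem}

\subsection{The Translation Lemma}

Let $(u,\varphi)$ solve the linear ODE
\begin{equation}\label{ode}
u'=fu+\varphi,\qquad \varphi'=-f\varphi+H^2u,\qquad u_0=s_0,\quad\varphi_0=1.
\end{equation}
Then $(\varphi u)'=\varphi^2+H^2u^2$, that is,
\begin{equation}\label{energy}
\varphi_tu_t=s_0+\int_0^t(\varphi_s^2+H_s^2u_s^2)\,ds .
\end{equation}
The right side is positive for $t>0$, so $\varphi$ never vanishes.
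Differentiating shows that $S=u/\varphi$ solves \eqref{ric} on all of $[0,T]$.
It is the only solution, since \eqref{ric} is locally Lipschitz.

Now take any reference set-up, and any $\hF^Y$-progressive process $p$ with
$\int_0^Tp_t^2dt<\infty$ a.s. We put $p$ in the place of the conditional
expectation, and define $X$ and $m$ by the linear equations
\begin{align}
dX_t&=(f_tX_t+g_tp_t+h_t)\,dt+dB^1_t, & X_0&=v,\label{X}\\
dm_t&=(f_tm_t+g_tp_t+h_t)\,dt+S_tH_t\{dY_t-(H_tm_t+G_tp_t)\,dt\}, & m_0&=v_0.\label{m}
\end{align}
Note that $m$ is $\hF^Y$-adapted. Finally, set
\begin{equation}\label{L}
\theta=HX+Gp,\qquad B^2_t=Y_t-\int_0^t\theta_s\,ds,\qquad
L_t=\exp\Big\{\int_0^t\theta_s\,dY_s-\frac12\int_0^t\theta_s^2\,ds\Big\}.
\end{equation}

\begin{lem}\label{key}
Suppose that $L$ is a $\hQ$-martingale, and let $d\hP=L_T\,d\hQ$. Then for each
$t\in[0,T]$, under $\hP$, the difference $R_t=X_t-m_t$ has law $N(0,S_t)$ and
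is independent of $\cF^Y_t$.
\end{lem}

\begin{proof}
Subtracting \eqref{m} from \eqref{X} gives $dR=(f-SH^2)R\,dt+dB^1-SH\,dB^2$.
Since $\varphi'=-(f-SH^2)\varphi$ and $\varphi S=u$, it follows that
\begin{equation}\label{R}
\varphi_tR_t=v-v_0+\int_0^t\varphi_s\,dB^1_s-\int_0^tH_su_s\,dB^2_s .
\end{equation}

Fix $t\in[0,T]$, $\lambda\in\hR$ and $C\in\cF^Y_t$, and put
\[
D=\exp\Big\{\lambda\Big(v-v_0+\int_0^t\varphi_s\,dB^1_s\Big)
-\frac{\lambda^2}2\Big(s_0+\int_0^t\varphi_s^2\,ds\Big)\Big\}.
\]
By the Cameron-Martin formula (Lemma~\ref{gir} with a deterministic integrand,
together with the elementary shift of a normal variable), the translated triple
\[
\Big(v-\lambda s_0,\;\; B^1-\lambda\int_0^\cdot\varphi_s\,ds,\;\; Y\Big)
\]
has under $D\,d\hQ$ the same law on $[0,t]$ as $(v,B^1,Y)$ has under $\hQ$.

Repeat the construction \eqref{X}, \eqref{L} with the translated triple. The
objects $p$, $h$ and $C$ depend on $Y$ alone, so they do not change. Since
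$u'=fu+\varphi$ and $u_0=s_0$, the process $X$ becomes $X-\lambda u$. Hence
$\theta$ becomes $\theta-\lambda Hu$, and $L_t$ becomes
\[
\widetilde L_t=L_t\exp\Big\{-\lambda\int_0^tH_su_s\,dB^2_s
-\frac{\lambda^2}2\int_0^tH_s^2u_s^2\,ds\Big\}.
\]
Thus $\one_CL_t$ and $\one_C\widetilde L_t$ are the same measurable function of
the two triples. (Indeed, \eqref{X} is solved path by path, and the only
stochastic integral affected, $\int HX\,dY$, is a limit in probability of
Riemann sums.) The equality of laws, followed by \eqref{R} and \eqref{energy},
now gives
\[
\hP(C)=\hE^\hQ[\one_CL_t]=\hE^\hQ[\one_CD\widetilde L_t]
=\hE^\hP\Big[\one_C\exp\Big\{\lambda\varphi_tR_t-\frac{\lambda^2}2\varphi_tu_t\Big\}\Big].
\]
So, conditionally on any $C\in\cF^Y_t$ of positive probability,
$\varphi_tR_t$ has the moment generating function of $N(0,\varphi_tu_t)$.
Dividing by $\varphi_t$ proves the lemma.
\end{proof}

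\section{Proof of Theorem \ref{main}}

\subsection{Existence}\label{exist}

On any reference set-up, let $P$ be the unique solution of the linear equation
\eqref{filter}. It is continuous and $\hF^Y$-adapted. Define $X,m,\theta,B^2,L$
by \eqref{X}--\eqref{L} with $p=P$. Then $m=P$, because both solve \eqref{m}.

Since $h$ is bounded, variation of constants shows that under $\hQ$ each of
$P$ and $X$ is a continuous Gaussian process plus a bounded one. Hence $\theta$
is sub-Gaussian. By Lemma~\ref{gir}, $d\hP=L_T\,d\hQ$ is a probability measure
equivalent to $\hQ$, under which $X_0\sim\mu$ and $(B^1,B^2)$ is an
$\hF$-Brownian motion.

By Lemma~\ref{key}, under $\hP$ the variable $R_t=X_t-P_t$ has law $N(0,S_t)$
and is independent of $\cF^Y_t$. Writing \eqref{filter} as
\[
dP_t=[(f_t+g_t)P_t+h_t+S_tH_t^2R_t]\,dt+S_tH_t\,dB^2_t,
\]
we see that $P_t$, and hence $X_t$, belongs to $L^2(\hP)$. Therefore
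$\hE^\hP[X_t|\cF^Y_t]=P_t$. Equation \eqref{X} and the definition of $B^2$ are
now the two equations of \eqref{cmf}. Taking $\hQ=\hQ^0$ proves (i).

\subsection{Uniqueness}\label{uniq}

We show that every weak solution arises from the construction just given. Take
any weak solution, and let $P_t=\hE^\hP[X_t|\cF^Y_t]$ and $\theta=HX+GP$.

We first check that $\theta$ is sub-Gaussian under $\hP$. Let $\alpha$ be the
Gaussian process given by $d\alpha=f\alpha\,dt+dB^1$, $\alpha_0=X_0$. The
difference $A=X-\alpha$ solves $A'=fA+gP+h$, $A_0=0$, so it is $\hF^Y$-adapted.
Hence $\widehat\alpha=P-A$ satisfies
$\widehat\alpha_t=\hE^\hP[\alpha_t|\cF^Y_t]$, and is sub-Gaussian. So is $A$,
by variation of constants in $A'=(f+g)A+g\widehat\alpha+h$. Thus $X=\alpha+A$,
$P=\widehat\alpha+A$ and $\theta$ are all sub-Gaussian.

By Lemma~\ref{gir}, the measure
\[
d\hQ=\exp\Big\{-\int_0^T\theta_s\,dB^2_s-\frac12\int_0^T\theta_s^2\,ds\Big\}\,d\hP
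\]
turns the given space, with the triple $(X_0,B^1,Y)$, into a reference set-up.
The solution satisfies \eqref{X} and \eqref{L} on this set-up with $p=P$, and
$d\hP=L_T\,d\hQ$. In particular $\hE^\hQ[L_T]=1$, so $L$ is a martingale.
Lemma~\ref{key} shows that $X_t-m_t$ has law $N(0,S_t)$ and is independent of
$\cF^Y_t$. Conditioning on $\cF^Y_t$ gives $P_t=m_t$ a.s.\ for each $t$. By
Fubini's theorem we may replace $P$ by its continuous version $m$ in all the
time integrals, and then \eqref{m} is \eqref{filter}. This proves (ii). It also
shows that the solution is the one that \S\ref{exist} produces on this set-up.

That construction uses only linear equations and integrals of functions of
the reference triple, whose law is always $\nu$. So there are measurable maps
$\Phi$ and $\ell$, the same for all set-ups, with $(X,B^2)=\Phi(v,B^1,Y)$ and
$L_T=\ell(v,B^1,Y)$ a.s. Consequently, in every weak solution,
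\begin{equation}\label{law}
(X_0,B^1,Y)\ \text{ has law }\ \ell\,d\nu,\qquad\text{and}\qquad
(X,B^2)=\Phi(X_0,B^1,Y),\quad\hP\text{-a.s.}
\end{equation}
All weak solutions therefore have the law of the one in (i), and so they are
$\hQ^0$-weak solutions.

Finally, take two solutions as in Definition~\ref{pathwise}. Since
$\hP^1\sim\hQ^0\sim\hP^2$, the second assertion in \eqref{law} gives
$(X^1,B^{2,1})=(X^2,B^{2,2})$, $\hQ^0$-a.s. The two solutions are thus the same
process, with the same law under $\hP^1$ and $\hP^2$. This means that
$\hP^1=\hP^2$ on the $\sigma$-field they generate, and (iii) is proved. \qed

\section{General Volatilities and the Kyle-Back Case}

Suppose that the noise terms in \eqref{cmf} are $\sigma_t\,dB^1_t$ and
$\rho_t\,dB^2_t$, with $\sigma,\rho$ deterministic, continuous and positive. A
reference set-up then carries a Brownian motion $(B^1,W)$, and
$Y=\int_0^\cdot\rho\,dW$. In \eqref{L} replace $Y$ by $W$ and take
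$\theta=(HX+Gp)/\rho$. In \eqref{filter} and \eqref{m} use the gain
$SH/\rho^2$, where again $S=u/\varphi$ and now
\[
u'=fu+\sigma^2\varphi,\qquad \varphi'=-f\varphi+\frac{H^2}{\rho^2}u,\qquad
\text{so that}\qquad S'=\sigma^2+2fS-\frac{H^2S^2}{\rho^2}.
\]
The identities \eqref{R} and \eqref{energy} become
\[
\varphi_tR_t=v-v_0+\int_0^t\sigma\varphi\,dB^1-\int_0^t\frac{Hu}{\rho}\,dB^2,
\qquad
\varphi_tu_t=s_0+\int_0^t\Big(\sigma^2\varphi^2+\frac{H^2u^2}{\rho^2}\Big)ds .
\]
Subtracting $\lambda s_0$ from $v$ and $\lambda\int_0^\cdot\sigma\varphi\,ds$
from $B^1$ still turns $X$ into $X-\lambda u$. With these substitutions the
proofs of sections 3 and 4 apply line by line.

The Kyle-Back model of \cite{MSZ} is the case $H=-G=\beta$, where $\beta$ is
the insider's trading intensity. In every weak solution the price then obeys
\[
dP_t=[(f_t+g_t)P_t+h_t]\,dt+\frac{\beta_tS_t}{\rho_t^2}\,dY_t,\qquad P_0=v_0 .
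\]
If $\beta$ is continuous only on $[0,T)$, as an optimal intensity is, the
theorem applies on each interval $[0,T']$ with $T'<T$.

\end{document}
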